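\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ua}{\underline a}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\theoremstyle{definition}
\newtheorem{eg}{Example}[section]
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\title{Time-homogeneous stock price models\\ for American put prices of any maturity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ekstr\"om and Hobson reproduced perpetual American put prices by a time-homogeneous local martingale model, assuming that puts of large strike are exercised at once and allowing a jump at time zero. We give necessary and sufficient conditions for American put prices, of finite or infinite maturity, to come from a time-homogeneous model. Our model is strong Markov, has no initial jump, and is a true martingale after discounting. We also prove that the conditions of Cox and Hoeggerl on co-terminal American and European puts are sufficient for a continuum of strikes.
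\end{abstract}

\section{Introduction}

The prices of European puts with a common maturity determine the risk-neutral law of the stock at that date. To calibrate a model to them is therefore to construct a martingale with a given marginal, and many constructions are known. Dupire~\cite{Dup} fits all maturities with a time-dependent local volatility. For a single maturity, Ekstr\"om, Hobson, Janson and Tysk~\cite{EHJT} show that time-homogeneous generalized diffusions suffice.

American options are harder, because their prices depend also on when information arrives. Most results concern perpetual options. Alfonsi and Jourdain~\cite{AJ} recover a volatility function from smooth perpetual prices. Ekstr\"om and Hobson~\cite[Theorem 4.2]{EH} dispense with smoothness. They consider a stock with initial price $x_0$ and no dividends, and a convex function $P$ with $(K-x_0)^+\le P(K)\le K$ which equals $K-x_0$ beyond some finite strike $K^*$. They construct a time-homogeneous Markov process, possibly with a jump at time zero, whose discounted value is a local martingale and whose perpetual put prices are $P$. Lu~\cite{Lu} treats finitely many strikes, and Hobson and Klimmek~\cite{HK} and Klimmek~\cite{Kl} treat other payoffs. All of this work is set in the class of (generalized) diffusions, with an infinite horizon.

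Our first result, Theorem~\ref{main}, identifies exactly which functions of the strike are American put prices, and shows that each of them comes from a time-homogeneous model. It improves the theorem of \cite{EH} in four ways. First, the maturity may be finite. Second, the assumption $K^*<\infty$ is replaced by the necessary condition $P(K)-(K-x_0)\to0$. (When $K^*=\infty$ the construction of \cite{EH} does not give a local martingale; see Section 9.1 there.) Third, the model has no jump at time zero, and we obtain a true martingale. Fourth, dividends are allowed with no regularity assumption on $P$, a case left unfinished in \cite[Section 9.2]{EH}. The dividend yield may be any nonnegative constant for perpetual options, and any constant between zero and the interest rate for options of finite maturity.

For a finite maturity one may also be given European prices. The closest work here is that of Cox and Hoeggerl~\cite{CH}; see also \cite{Ho}. They found necessary conditions on the two price functions, and proved sufficiency when both are piecewise linear with finitely many pieces. As far as we know, the case of a continuum of strikes has remained open. Our second result, Theorem~\ref{joint}, settles it. The model is Markov, and an example shows that it cannot always be time-homogeneous.

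Both constructions work with quantiles, and several of the ingredients are known. An American price can be written as the expected payoff of an option on the running extremum of an index; see Bank and F\"ollmer~\cite{BF} and El Karoui and Meziou~\cite{EM}. We prescribe the law of that extremum and build the stock price from it. To do so we modify the martingale of Dubins and Gilat~\cite{DG}, which moves along a barycentre function until it jumps. The second construction is a continuous version of the splitting algorithm of \cite{CH}. It uses the record sets of a function with a varying linear drift, as does the fragmentation of Bertoin~\cite{Be}. Our processes jump even when the data are smooth, so in that case the models of \cite{AJ,EH} keep the advantage of continuous paths.

\section{The forward problem}

Fix an initial price $x_0>0$, an interest rate $r>0$, a dividend yield $q\ge0$ and a maturity $T\in(0,\infty]$. A \emph{model} is a nonnegative c\`adl\`ag process $X$, adapted to a filtration satisfying the usual conditions, such that $\E[X_0]=x_0$ and $e^{-(r-q)t}X_t$ is a local martingale. A random $X_0$ represents a jump at time zero, as allowed in \cite{EH}. The American put price in the model is
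\[
\hat P(K)=\sup_{\tau\le T}\E[e^{-r\tau}(K-X_\tau)^+],\qquad K>0,
\]
where $\tau$ ranges over stopping times and the payoff is zero on $\{\tau=\infty\}$.

\begin{proposition}\label{nec}
In every model:
\begin{enumerate}
\item[(i)] $\hat P$ is convex and $(K-x_0)^+\le\hat P(K)\le K$;
\item[(ii)] $\hat P(K)-(K-x_0)\to0$ as $K\to\infty$;
\item[(iii)] if $T=\infty$ and $q>r$, then $K^{-q/(q-r)}\hat P(K)$ is nonincreasing.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\hat P$ is a supremum of convex functions bounded by $K$. The lower bound follows from the choice $\tau=0$ and Jensen's inequality.

For (ii), the discounted payoff is at all times at most $K-Z_K$, where
\[
Z_K=\inf_{t\ge0}\{K(1-e^{-rt})+e^{-rt}(K\wedge X_t)\}\le K\wedge X_0 .
\]
The variable $Z_K$ is nondecreasing in $K$, and for each $\eta>0$,
\[
Z_K\ge\min\Bigl\{K(1-e^{-r\eta}),\ e^{-r\eta}\bigl(K\wedge\inf_{t\le\eta}X_t\bigr)\Bigr\}.
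\]
By right-continuity $Z_K\uparrow X_0$, and so $0\le\hat P(K)-(K-x_0)\le\E[X_0-Z_K]\to0$.

For (iii), take $s>0$ and put $c=e^{(q-r)s}$. A nonnegative local martingale is a supermartingale, so $\E[X_{\tau+s}|\mathcal F_\tau]\le X_\tau/c$ on $\{\tau<\infty\}$. Exercising at $\tau+s$ and using Jensen's inequality gives
\[
\hat P(K)\ge e^{-rs}\E[e^{-r\tau}(K-X_\tau/c)^+]=c^{-q/(q-r)}\E[e^{-r\tau}(cK-X_\tau)^+].
\]
Now take the supremum over $\tau$.
\end{proof}

A delayed-exercise argument of the kind used for (iii) appears in \cite[Section 5.2]{AJ}. The next proposition is due to Cox and Hoeggerl~\cite{CH}, who state the last property in differentiated form. We include a short proof.

\begin{proposition}\label{necE}
Let $q=0$ and $T<\infty$, and suppose that $M_t=e^{-rt}X_t$ is a martingale. Put $\delta=e^{-rT}$ and let $\hat P_E(K)=\E[(\delta K-M_T)^+]$ be the European put price. Then $\hat P_E(K)\le\hat P(K)\le\hat P_E(K/\delta)$, and $(\hat P(K)-\hat P_E(K))/K$ is nondecreasing.
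\end{proposition}

\begin{proof}
The choice $\tau=T$ gives the lower bound. The upper bound holds because $(Ke^{-rt}-M_t)^+$ is dominated by the submartingale $(K-M_t)^+$. An out-of-the-money exercise can be postponed to $T$ without loss, so
\[
\hat P(K)=\sup_{\tau\le T}\E[(Ke^{-r\tau}-M_\tau)1_{\{\tau<T\}}+(\delta K-M_T)^+1_{\{\tau=T\}}].
\]
By optional sampling we may replace $M_\tau$ by $M_T$. Hence
\[
\frac{\hat P(K)-\hat P_E(K)}{K}=\sup_{\tau\le T}\E\bigl[(e^{-r\tau}-\max\{\delta,M_T/K\})1_{\{\tau<T\}}\bigr],
\]
and the right-hand side is nondecreasing in $K$.
\end{proof}

\section{The inverse problem: American prices alone}

Suppose now that a function $P:(0,\infty)\to[0,\infty)$ is given. We ask of it only the properties found in Proposition~\ref{nec}.

\begin{hypothesis}\label{hyp}
\begin{enumerate}
\item[(i)] $P$ is convex and $(K-x_0)^+\le P(K)\le K$.
\item[(ii)] $P(K)-(K-x_0)\to0$ as $K\to\infty$.
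\item[(iii)] If $q>r$, then $K^{-q/(q-r)}P(K)$ is nonincreasing.
\end{enumerate}
\end{hypothesis}

\begin{theorem}\label{main}
Let $r>0$, $q\ge0$ and $T\in(0,\infty]$, with $q\le r$ if $T<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a model in which $\hat P=P$.
\item[(b)] $P$ satisfies Hypothesis~\ref{hyp}.
\item[(c)] There is a nonnegative, time-homogeneous strong Markov process $X$, c\`adl\`ag on $[0,\infty)$ and with $X_0=x_0$, such that $(e^{-(r-q)t}X_t)_{t\ge0}$ is a martingale and
\[
\sup_{\tau\le T}\E[e^{-r\tau}(K-X_\tau)^+]=P(K)\qquad\text{for all }K>0 .
\]
\end{enumerate}
The process in (c) can be taken deterministic between jumps. If $q\le r$ it jumps at most once up to maturity, and if $T=\infty$ its jumps occur at a bounded rate.
\end{theorem}

Clearly (c) implies (a), and (a) implies (b) by Proposition~\ref{nec}. We assume (b) and prove (c) in Sections~\ref{construct} and~\ref{verify}. The first step is to pass from $P$ to a quantile function.

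\begin{lemma}\label{dual}
Under Hypothesis~\ref{hyp}, the right derivative $P'$ is the distribution function of a probability measure $\mu$ on $[0,\infty)$ with mean $x_0$. Let $Q$ be its left-continuous quantile function on $(0,1)$, and put
\[
\ell(a)=\int_0^aQ(u)\,du,\qquad b(a)=\ell(a)/a .
\]
\begin{enumerate}
\item[(i)] $P(K)=\int_0^1(K-Q(a))^+da$.
\item[(ii)] We have $b(1)=x_0$ and $b\le Q$. The function $b$ is absolutely continuous on compact subsets of $(0,1]$, with $b'=(Q-b)/a$ a.e.
\item[(iii)] There is $\ua\in[0,1]$ such that $b=Q$ is constant for $a\le\ua$, and $b$ is strictly increasing for $a\ge\ua$.
\item[(iv)] $rQ\ge qb$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~A.1.
\end{proof}

\begin{remark}
The dual function $\varphi(x)=\sup_K(K-x)/P(K)$ of \cite{EH} satisfies $\varphi(b(a))=1/a$ for $\ua<a<1$. One may think of $b(a)$ as the price at which the put with strike $Q(a)$ is exercised, and of $a$ as the expected discount factor at that time.
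\end{remark}

\begin{example}
The perpetual Black--Scholes prices are $P(K)=K(K/K^*)^\beta/(\beta+1)$ for $K\le K^*=x_0(\beta+1)/\beta$, and $P(K)=K-x_0$ otherwise, where $\beta>0$. Here $Q(a)=K^*a^{1/\beta}$ and $b(a)=x_0a^{1/\beta}$. Hypothesis~\ref{hyp} holds exactly when $q\le r(\beta+1)/\beta$.
\end{example}

\section{Constructing the model}\label{construct}

The stock price will slide down the curve $b$, and the slide will be compensated by upward jumps. A jump from $b(a)$ lands above $Q(a)$, so that the puts still unexercised are then out of the money. It also lands above $x_0$, so that the price alone shows whether the stock is sliding.

For $a\in(0,1)$ define
\begin{equation}\label{coef}
\begin{gathered}
J=2x_0+2Q+b,\qquad \rho=\frac{(q-r)^+J}{J-b},\qquad p=\frac{\rho}{r+\rho},\\
\lambda=\frac{rQ-qb}{J-Q+p(Q-b)},\qquad \kappa=r+\lambda(1-p),
\end{gathered}
\end{equation}
and set $\lambda(1)=0$. If $q\le r$, then $\rho=p=0$. Since $b\le Q\le J/2$, Lemma~\ref{dual}(iv) gives
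\begin{equation}\label{bounds}
0\le\lambda\le r,\qquad \lambda J\le2rQ,\qquad 0\le\rho\le2q,\qquad r\le\kappa\le2r .
\end{equation}
The definition of $\lambda$ is equivalent to
\begin{equation}\label{drift}
\lambda(J-b)-\kappa(Q-b)=(r-q)b .
\end{equation}
Let $\theta(a)=\int_a^1du/(u\kappa(u))$. By \eqref{bounds}, $\theta$ is a decreasing, locally bi-Lipschitz bijection of $(0,1]$ onto $[0,\infty)$. Its inverse $\alpha$ satisfies $\alpha'=-\alpha\kappa(\alpha)$ a.e.

The process is either \emph{active} or \emph{parked}, and it has a \emph{level} $A_t$. It starts active, with $A_0=1$, and obeys the following rules.
\begin{enumerate}
\item While the process is active, $X_t=b(A_t)$ and $\theta(A_t)$ increases at unit speed. At rate $\lambda(A_t)$ the process parks, and $X$ jumps to $J(A_t)$.
\item While the process is parked, $A$ is frozen. If $q\le r$, it stays parked forever and $dX_t=(r-q)X_t\,dt$. If $q>r$, then $X$ is constant, and at rate $\rho(A_t)$ the process becomes active again and $X$ returns to $b(A_t)$.
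\item This rule is used only if $T<\infty$ and $a_T:=\alpha(T)>\ua$. Whenever $A$ decreases to $a_T$, there is a \emph{forced jump} of $X$ to $y=Q(a_TU)$, where $U$ is a new independent uniform variable on $(0,1)$. If $y>x_0$ the process is parked. Otherwise it is active, and its level is the largest $a$ with $b(a)=y$.
\end{enumerate}
In rule 3 such a level exists, because $b(a_TU)\le y\le b(1)$. The variable $y$ is bounded and has mean $b(a_T)$, which is the price just before the jump. In particular $y\le b(a_T)$ with positive probability, and after such an outcome there is no further forced jump. The total number $n$ of forced jumps therefore has finite mean.

\begin{lemma}\label{markov}
The price process $X$ is a c\`adl\`ag, time-homogeneous strong Markov process with $X_0=x_0$.
\end{lemma}

\begin{proof}
See Appendix~A.2.
\end{proof}

We shall use the compensation formula in the following form. Let $Y$ be a function of time and of the state of the process, absolutely continuous between jumps. Its \emph{drift} is its derivative between jumps, plus the current jump rate times the corresponding jump of $Y$. If both terms are locally integrable in time, then $Y$, less its integrated drift and the sum of its forced jumps, is a local martingale.

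\begin{lemma}\label{mart}
The process $(e^{-(r-q)t}X_t)_{t\ge0}$ is a martingale.
\end{lemma}

\begin{proof}
For each $t$,
\[
c_t:=\int_0^tQ(\alpha(s))\,ds=\int_{\alpha(t)}^1\frac{Q(u)}{u\kappa(u)}\,du\le\frac{x_0}{r\alpha(t)}<\infty .
\]
Together with \eqref{bounds}, this gives the local integrability we need. While the process is active, $X$ has derivative $-\kappa(Q-b)$ by Lemma~\ref{dual}(ii), so its drift is $(r-q)X$ by \eqref{drift}. While it is parked the drift is again $(r-q)X$: this is rule 2 if $q\le r$, and $\rho(b-J)=(r-q)J$ if $q>r$. The forced jumps are bounded and have conditional mean zero. Hence $e^{-(r-q)t}X_t$ is a local martingale.

Let $\Sigma_t$ be the sum of the values $J(A)$ reached under rule 1 up to time $t$. Since $Q\circ\alpha$ is nonincreasing, each period between forced jumps contributes at most $c_t$ to the integral of $Q(A_s)$ over the active part of $[0,t]$. Thus $\E[\Sigma_t]\le2rc_t(1+\E[n])$, by \eqref{bounds}. Moreover
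\[
\sup_{s\le t}X_s\le e^{rt}\bigl(x_0+Q(a_T)+\Sigma_t\bigr),
\]
where the term $Q(a_T)$ is omitted if $T=\infty$. The right-hand side is integrable, so the local martingale is a martingale.
\end{proof}

\begin{example}
For the Black--Scholes prices we have $Q=cb$ with $c=(\beta+1)/\beta$. If $q=0$, then from a price $x<x_0$ the stock jumps to $2x_0+(2c+1)x$ at rate $rcx/(2x_0+(c+1)x)$. In the extreme case $q=rc$ we have $\lambda=0$ and $X_t=x_0e^{(r-q)t}$.
\end{example}

\section{The put prices in the constructed model}\label{verify}

The following result completes the proof of Theorem~\ref{main}. The assertions there about the jumps follow from rules 1--3 and \eqref{bounds}.

\begin{theorem}
For the process of Section~\ref{construct} we have $\hat P=P$.
\end{theorem}

\begin{proof}
Fix $K>0$. Put $a_K=\mu([0,K])$, so that $Q(a)\le K$ if and only if $a\le a_K$, and define
\[
g(a)=(K-Q(a))^+,\qquad w(a)=\frac1a\int_0^ag(u)\,du .
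\]
Then $w(1)=P(K)$, and $w\ge g$ because $g$ is nonincreasing. By Jensen's inequality $w\ge(K-b)^+$, with equality for $a\le a_K$. For $t<T$ let
\[
V_t=\begin{cases}w(A_t)&\text{if the process is active,}\\
(pw+(1-p)g)(A_t)&\text{if it is parked.}\end{cases}
\]
If $T<\infty$, let $V_T=V_{T-}$ if the process has parked before $T$, and $V_T=(K-X_T)^+$ otherwise. After parking under rule 1 we have $X_t\ge J(A_t)\ge Q(A_t)$ for as long as the process stays parked. Hence in all cases
\begin{equation}\label{dom}
(K-X_t)^+\le V_t\le K .
\end{equation}

We claim that
\[
N_t=e^{-rt}V_t+\int_0^tre^{-rs}g(A_s)\,ds
\]
is a martingale up to time $T$. There is no forced jump before $T$. Since $w'=(g-w)/a$, the drift of $e^{-rt}V_t$ in the active state is $e^{-rt}$ times
\[
\kappa(w-g)+\lambda(1-p)(g-w)-rw=-rg .
\]
In the parked state it is $e^{-rt}$ times
\[
\rho w-(r+\rho)(pw+(1-p)g)=-rg .
\]
So $N$ is a bounded martingale on $[0,T)$. Suppose $T<\infty$, so that $q\le r$. If the process has not parked before $T$, then $A_{T-}=a_T$, and given the past $X_T$ has the law of $Q(a_TU)$. This is true also when $a_T\le\ua$, by Lemma~\ref{dual}(iii). The conditional mean of $V_T$ is then $w(a_T)=V_{T-}$, and the claim follows.

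By \eqref{dom} and optional sampling, every stopping time $\tau\le T$ satisfies
\begin{equation}\label{upper}
\E[e^{-r\tau}(K-X_\tau)^+]\le\E[N_\tau]=N_0=P(K).
\end{equation}
Now take $\tau=T\wedge\inf\{t:A_t\le a_K\}$. Before $\tau$ we have $g(A_s)=0$, so $N_\tau=e^{-r\tau}V_\tau$, and this is zero if $\tau=\infty$. If $\tau<T$, then $A_\tau=a_K$, and the process is almost surely active, since it parks at one prescribed level with probability zero. In that case $V_\tau=(K-X_\tau)^+$. If $\tau=T<\infty$, then either $V_T=(K-X_T)^+$ by definition, or the process is parked at a level above $a_K$ and both sides are zero. Thus equality holds in \eqref{upper}.
\end{proof}

\section{The inverse problem: American and European prices}

In this section $q=0$, $T<\infty$ and $\delta=e^{-rT}$. We are given both American prices $P$ and European prices $P_E$, and we impose the conditions of \cite{CH}.

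\begin{hypothesis}\label{hypE}
\begin{enumerate}
\item[(i)] $P_E(K)=\int(\delta K-y)^+\nu(dy)$ for a probability measure $\nu$ on $[0,\infty)$ with mean $x_0$.
\item[(ii)] $P$ is convex and $\max\{P_E(K),K-x_0\}\le P(K)\le P_E(K/\delta)$.
\item[(iii)] $(P(K)-P_E(K))/K$ is nondecreasing.
\end{enumerate}
\end{hypothesis}

\begin{theorem}\label{joint}
There is a model in which $(e^{-rt}X_t)_{t\le T}$ is a martingale, $\hat P=P$ and $\hat P_E=P_E$ if and only if Hypothesis~\ref{hypE} holds. The process $X$ can be taken to be Markov.
\end{theorem}

Necessity follows from Propositions~\ref{nec} and~\ref{necE}. Assume Hypothesis~\ref{hypE}. Its first two parts imply Hypothesis~\ref{hyp}, so $\mu$, $Q$ and $\ell$ are defined. Let $R$ be the left-continuous quantile function of $\nu$, and put $m(u)=\int_0^uR$. The next lemma expresses the hypothesis as a change of variable between $\ell$ and $m$.

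\begin{lemma}\label{hlemma}
There is an absolutely continuous increasing bijection $h$ of $[0,1]$ such that $\ell\circ h=m$, $h(u)\le u$ for all $u$, and
\[
h'\ge\delta,\qquad R=Q(h)h'\qquad\text{a.e.}
\]
\end{lemma}

\begin{proof}
See Appendix~A.1.
\end{proof}

For $0\le t\le T$ define
\[
C_t=\{v\in[0,1]:h(v)-h(u)\ge e^{-rt}(v-u)\text{ for all }u\in[0,v]\}.
\]
These sets are closed and increase with $t$, and $C_t=\bigcap_{s>t}C_s$ for $t<T$. By Lemma~\ref{hlemma} they contain $0$ and $1$, and $C_T=[0,1]$. Put
\[
\gamma_t(u)=\max(C_t\cap[0,u]),\qquad d_t(u)=\min(C_t\cap[u,1]),\qquad I_t(u)=[\gamma_t(u),d_t(u)] .
\]
As $s\downarrow t$ the endpoints of $I_s(u)$ converge monotonically to points of $\bigcap_{s>t}C_s=C_t$. Hence $\gamma_t(u)$ and $d_t(u)$ are right-continuous in $t$.

Let $U$ be uniform on $(0,1)$, and let $\mathcal F_t$ be the completed $\sigma$-field generated by $I_t(U)$. These $\sigma$-fields increase with $t$. For integrable $f$, we take as our version of $\E[f(U)|\mathcal F_t]$ the average of $f$ over $I_t(U)$, read as $f(U)$ if the interval is a point. This version is right-continuous in $t$. As $f$ is arbitrary, the filtration is right-continuous too. Define
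\[
M_t=\E[R(U)|\mathcal F_t],\qquad X_t=e^{rt}M_t .
\]

\begin{proof}[Proof of Theorem~\ref{joint}]
The process $M$ is a right-continuous martingale and $M_T=R(U)$ has law $\nu$. So $X$ is a model and $\hat P_E=P_E$. Since $R$ is monotone, two different values of $I_t(U)$ can give the same value of $M_t$ only if $R$ is constant on the interior of each, and then $M$ is constant after $t$. The conditional law of the future therefore depends only on $M_t$, and $X$ is Markov.

Fix $K>0$. Because $d_t(U)\in C_t$, we have $\E[h'(U)|\mathcal F_t]\ge e^{-rt}$ for all $t$, provided $h$ is differentiable at $U$. By Jensen's inequality, almost surely
\[
(Ke^{-rt}-M_t)^+\le\E[(Kh'(U)-R(U))^+|\mathcal F_t]\qquad\text{for all }t\le T .
\]
The right-hand side is a martingale. As in the dual method of Rogers~\cite{Ro}, optional sampling gives
\[
\hat P(K)\le\int_0^1(K-Q(h(u)))^+h'(u)\,du=\int_0^1(K-Q(a))^+da=P(K).
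\]

For the opposite inequality, let $a_K=\mu([0,K])$ and $v=h^{-1}(a_K)$, and set
\[
\tau=T\wedge\inf\{t:U\le\gamma_t(v)\},\qquad B=\{U\le v\}.
\]
For $t<T$ we have $\{\tau\le t\}=\{U\le\gamma_t(v)\}=\{d_t(U)\le v\}\subseteq B$. Since $U$ is $\mathcal F_T$-measurable, it follows that $\tau$ is a stopping time and $B\in\mathcal F_\tau$. In particular
\begin{equation}\label{cost}
\E[M_\tau1_B]=m(v)=\ell(a_K).
\end{equation}
Consider the convex function $S(z)=\max_{0\le u\le v}\{h(u)-zu\}$. When $z=e^{-rt}$, every maximizer lies in $C_t$ and so is at most $\gamma_t(v)$. As $\gamma_t(v)\in C_t$, this point is itself a maximizer. Hence $S'(e^{-rt})=-\gamma_t(v)$ for a.e.\ $t$. By Lemma~\ref{hlemma}, $S(1)=0$ and $S(\delta)=h(v)-\delta v$. Since $\Prob(\tau\le t)=\gamma_t(v)$ for $t<T$,
\begin{equation}\label{disc}
\E[e^{-r\tau}1_B]=\delta v+\int_0^Tre^{-rt}\gamma_t(v)\,dt=\delta v+S(\delta)-S(1)=h(v)=a_K .
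\end{equation}
From \eqref{cost} and \eqref{disc} we conclude that
\[
\hat P(K)\ge\E[(Ke^{-r\tau}-M_\tau)1_B]=Ka_K-\ell(a_K)=P(K).\qedhere
\]
\end{proof}

\begin{remark}
If $h(u)<u$ for all $u\in(0,1)$, then $C_0=\{0,1\}$ and $X_0=x_0$. In general a jump at time zero cannot be avoided once both price functions are prescribed; see Example~\ref{nohom}.
\end{remark}

\section{Examples}

Throughout this section $q=0$.

\subsection{No strike is exercised immediately}

\begin{eg}
Let $x_0=1$ and $P(K)=K^2/(1+K)$. Then $P(K)-(K-1)=1/(1+K)$, so Hypothesis~\ref{hyp} holds but the theorem of \cite{EH} does not apply. At the level where $b=x$ we have $Q=2x/(1-x)$. For $T=\infty$ the generator of $X$ on $(0,1)$ is
\[
\mathcal Lf(x)=-\frac{rx(2+3x-x^2)}{(2-x)(1-x)}f'(x)+\frac{2rx}{(2-x)(1+x)}\Bigl[f\Bigl(2+x+\frac{4x}{1-x}\Bigr)-f(x)\Bigr].
\]
The price leaves $1$ continuously but with infinite speed, and early jumps are large.
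\end{eg}

\subsection{Piecewise linear prices}

\begin{eg}
Let $x_0=1$, $T=\infty$ and $P(K)=\max\{K/3,(2K-1)/3,K-1\}$. The model in \cite[Example 8.4]{EH} for these prices begins with a jump to $1/2$ or $2$. Here $\mu$ is uniform on $\{0,1,2\}$, and our process decreases continuously from $1$. It jumps from $x$ to $6+x$ at rate $2r/(4+x)$ when $1/2<x<1$, and from $x$ to $4+x$ at rate $r/(3+x)$ when $0<x\le1/2$. If it does not jump, it is absorbed at zero in finite time.
\end{eg}

\subsection{European prices can rule out time-homogeneity}

\begin{eg}\label{nohom}
Let $x_0=3$ and $e^{rT}\ge5$. Let $\mu$ be uniform on $\{1,3,5\}$, and let $\nu$ give masses $1/3,1/6,1/6,1/3$ to the points $1,2,4,5$. Then $P(K)\le P_E(K/\delta)$, with equality exactly when $K\notin(2,4)$. Also $P_E=0$ on $(0,5]$ and $P(K)=K-3$ on $[5,\infty)$. It follows that $KP'-P\ge KP_E'-P_E$ everywhere, and Hypothesis~\ref{hypE} holds.

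Consider any martingale model with these prices. Fix $K\notin(2,4)$, put $W_t=(K-M_t)^+$, and let $\tau_n$ be asymptotically optimal. The discounted payoff is at most $e^{-rt}W_t$, and $\E[W_{\tau_n}]\le\E[W_T]=P(K)$. Hence $\E[(1-e^{-r\tau_n})W_{\tau_n}]\to0$, and so $P(K)\le\E[\sup_{t\le\eta}W_t]$ for every $\eta>0$. Letting $\eta\downarrow0$ gives $\E[W_0]=\E[W_T]$. As this holds for all $K\notin(2,4)$, the variable $X_0=M_0$ takes each of the values $1$ and $5$ with probability $1/3$. On these events $M$ is constant, since it takes values in $[1,5]$.

Suppose that $X$ is a time-homogeneous Markov process. Started from $1$ it follows the path $e^{rt}$, which passes through all of $[1,5]$ by time $T$. Started from $5$ it follows $5e^{rt}$ up to time $T$. By the Markov property it therefore grows deterministically on $[0,T]$ from every point of $[1,5]$, so $M_0=M_T$. But then $\hat P(3)\ge\E[(3-M_0)^+]=5/6$, whereas $P(3)=2/3$.
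\end{eg}

\section{Extensions}

\subsection{Level-dependent dividends}

Let the yield be a Borel function $q(x)$ with values in $[0,r]$, and replace $e^{-(r-q)t}$ by $\exp(-\int_0^t(r-q(X_s))\,ds)$. Then (a), (b) and (c) of Theorem~\ref{main} remain equivalent for every $T\in(0,\infty]$, with part (iii) of the hypothesis omitted.

Indeed, parts (i) and (ii) of Proposition~\ref{nec} did not use the drift. For the converse, take $\rho=p=0$ and replace $q$ by $q(b)$ in the formula for $\lambda$. Let the parked price double at rate $r-q(X_t)$ and be constant otherwise. The drift of $X$ is then $(r-q(X))X$ in both states, and the proof of Lemma~\ref{markov} still applies. The number of doublings by time $t$ is dominated by an independent Poisson variable of mean $rt$, so $\sup_{s\le t}X_s$ is still integrable. Section~\ref{verify} is unchanged, since it used only that the parked price stays at or above $J(A)$.

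\subsection{Remaining cases}

Theorem~\ref{main} does not cover $q>r$ with $T<\infty$. In that case the proof of Proposition~\ref{nec}(iii) fails, because exercise cannot be delayed beyond maturity. The construction fails too, because a process that has returned from the parked state no longer reaches $a_T$ at time $T$. Also, when $T<\infty$ our process may have a predictable jump at maturity. We do not know whether a time-homogeneous model without predictable jumps always exists for finite $T$, as it does for $T=\infty$.

\section*{Appendix: Proofs}

\subsection*{A.1\quad Quantile functions}

\begin{proof}[Proof of Lemma~\ref{dual}]
By Hypothesis~\ref{hyp}(i), $P(0+)=0$, and $P'$ is nonnegative, nondecreasing and right-continuous with limit $1$. It is thus the distribution function of some $\mu$, and $P(K)=\int(K-y)^+\mu(dy)$. This gives (i). Since $K-P(K)=\int(K\wedge y)\mu(dy)$, Hypothesis~\ref{hyp}(ii) says that $\mu$ has mean $x_0$. Part (ii) follows because $Q$ is nondecreasing and integrable.

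For (iii), let $\ua=\sup\{a:Q(a)=Q(0+)\}$, with $\sup\emptyset=0$. By left-continuity $Q$ is constant for $a\le\ua$, and $Q>b$ on $(\ua,1)$.

Part (iv) is clear if $q\le r$ or $Q(a)=0$. Otherwise, taking the right derivative in Hypothesis~\ref{hyp}(iii) gives $(q-r)KP'(K)\le qP(K)$. At $K=Q(a)$ we have $P'(K)\ge a$ and $P(K)=a(K-b(a))$. Thus $(q-r)K\le q(K-b(a))$, which is (iv).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hlemma}]
We have $\ell(a)=\sup_K\{aK-P(K)\}$ and $m(u)=\sup_K\{uK-P_E(K/\delta)\}$, so $m\le\ell$. Let $a_0=\mu(\{0\})$ and $u_0=\nu(\{0\})$. Dividing the bounds in Hypothesis~\ref{hypE}(ii) by $K$ and letting $K\downarrow0$ gives $\delta u_0\le a_0\le u_0<1$.

The function $\ell$ is a convex increasing bijection of $[a_0,1]$ onto $[0,x_0]$, and $m$ is one of $[u_0,1]$ onto $[0,x_0]$. Define $h=\ell^{-1}\circ m$ on $[u_0,1]$, and $h(u)=ua_0/u_0$ for $u<u_0$. Then $h$ is an increasing homeomorphism of $[0,1]$ with $\ell\circ h=m$ and $h(u)\le u$. It is linear on $[0,u_0]$ and locally Lipschitz on $(u_0,1)$, and hence absolutely continuous. Differentiating $\ell\circ h=m$ gives $R=Q(h)h'$ a.e. On $(0,u_0)$ we have $h'\ge\delta$.

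Taking the right derivative in Hypothesis~\ref{hypE}(iii) gives $KP'-P\ge KP_E'-P_E$, that is,
\[
\ell(\mu([0,K]))\ge m(\nu([0,\delta K])) .
\]
Let $u\in(u_0,1)$ and choose $K=R(u)/\delta>0$. The right-hand side is then at least $m(u)=\ell(h(u))>0$. So $\mu([0,K])\ge h(u)>a_0$, and therefore $0<Q(h(u))\le R(u)/\delta$. It follows that $h'\ge\delta$ a.e.\ on $(u_0,1)$.
\end{proof}

\subsection*{A.2\quad The strong Markov property}

We use the following case of a theorem of Davis~\cite[Sections 24 and 25]{Da}. Suppose that a process lives on a finite disjoint union of intervals and follows a Lipschitz vector field on each. Suppose that it jumps at a bounded Borel rate, and also on reaching an excluded endpoint, to a different state drawn from a Borel kernel. If, from every starting point, the number of jumps in each bounded time interval has finite mean, then the process is time-homogeneous and strong Markov, and its completed natural filtration is right-continuous.

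\begin{proof}[Proof of Lemma~\ref{markov}]
Represent an active state by $\theta(A)\in[0,\infty)$, which moves at unit speed. If rule 3 is in use, treat $[0,T)$ and $[T,\infty)$ as separate intervals, so that forced jumps occur at the right endpoint of the first. Represent a parked state by $X\in(x_0,\infty)$, with vector field $(r-q)x$, if $q\le r$. Represent it by $\theta(A)\in(0,\infty)$, with zero vector field, if $q>r$. The rates are bounded by \eqref{bounds}, and the number of forced jumps has finite mean from every starting point. By the theorem just quoted, the resulting process $\xi$ is time-homogeneous and strong Markov.

We have $X=f(\xi)$ for a Borel function $f$ which is continuous along the flow, so $X$ is c\`adl\`ag with $X_0=b(1)=x_0$. The function $f$ maps active states into $[0,x_0]$ and parked states into $(x_0,\infty)$. Both $b$ and $J$ are strictly increasing for $a\ge\ua$. Thus two distinct states can have the same price only if both have level at most $\ua$, and both are active or both are parked. At such levels $b$, $J$, $\lambda$ and $\rho$ are constant (the single value $\lambda(1)$ is immaterial), and no forced jump can follow. Hence the law of $X$ started from a state $z$ depends only on $f(z)$. This dependence is Borel, since $f$ is monotone on each interval. The time-homogeneous strong Markov property therefore passes from $\xi$ to $X$.

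Finally, $\xi$ and $X$ generate the same filtration. The level can be read from the price until it reaches $\ua$, and from the time spent active thereafter.
\end{proof}

\end{document}
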